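\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfN}{\mathfrak{N}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\Tan}{\mathfrak{Tan}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\Op}{\mathcal{O}^{(1)}}
\newcommand{\Kp}{K^{(1)}}
\newcommand{\Xp}{X^{(1)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\mbP}{\mathbb{P}}

\begin{document}

\title[Dormant Miura opers in higher rank]{Dimension and singularities of the moduli of dormant Miura opers in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakabayashi proved that the moduli stack of dormant generic Miura $\mathfrak{sl}_2$-opers, or equivalently of pre-Tango structures, is smooth of an explicit dimension. We study the same stack for an arbitrary semisimple Lie algebra $\mfg$. The dimension formula extends to a pair of bounds, and to an equality on unpointed curves. Smoothness, on the other hand, characterizes $\mathfrak{sl}_2$. For every other $\mfg$, and in every genus where it is nonempty, the unpointed stack has two components of different dimensions which meet. The pointed stacks satisfy Murphy's law, with $\mfg$ and the characteristic $p$ both fixed: every singularity of finite type over $\overline{\mathbb{F}}_p$ occurs, up to a smooth factor. Beyond the usual assumption on $p$, this requires only $p\geq 11$ in rank at least three and $p\geq 29$ in rank two.
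\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper determines what becomes of the main theorem of \cite{Wak} when $\mf{sl}_2$ is replaced by a semisimple Lie algebra of higher rank. We first recall that theorem and the work which followed it, and then state our results.

\subsection*{0.1}
Put $k:=\overline{\mathbb{F}}_p$. Let $\mathbb{G}$ be a semisimple group of adjoint type over $k$, with Lie algebra $\mfg$, Cartan subalgebra $\mf t$, and simple roots $\alpha_1,\dots,\alpha_\ell$, where $\ell\geq1$. Let $h$ be the largest Coxeter number of a simple factor. As in \cite{Wak}, we assume throughout that
\begin{equation}\tag{$*$}
p>2h,\qquad\text{or}\qquad \mathbb{G}=\mr{PGL}_n\ \text{ with } n<p.
\end{equation}
For $2g-2+r>0$, denote by $\mfN_{\mfg,g,r}$ the stack $\mf{MOp}^{\mr{Zzz...}}_{\mfg,g,r}$ of $r$-pointed \emph{smooth} curves of genus $g$ with a dormant generic Miura $\mfg$-oper. It is finite over $\mfM_{g,r}$. It is the disjoint union of substacks $\mfN_{\mfg,g,r,\vec\varepsilon}$ indexed by the exponents $\vec\varepsilon=(\varepsilon_j)\in\mf t(\Fp)^r$ (cf.\ \cite{Wak}, Theorem 3.8.3).

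Write $\langle a\rangle\in\{0,\dots,p-1\}$ for the representative of $a\in\Fp$. For a positive root $\alpha$ put
\[
c_\alpha:=g-1+r-\frac1p\Big(\mr{ht}(\alpha)(2g-2+r)+\sum_{j=1}^r\langle\alpha(\varepsilon_j)\rangle\Big).
\]
Over $\mfM_{g,r}$, the main theorem of \cite{Wak} (Theorems 5.4.1 and 6.3.2 there) reads as follows. The stack $\mfN_{\mf{sl}_2,g,r}$ is isomorphic to the stack $\Tan_{g,r}$ of pre-Tango structures. Each $\mfN_{\mf{sl}_2,g,r,\vec\varepsilon}$ is empty or smooth of pure dimension $3g-3+r-c_{\alpha_1}$. For $r=0$ this is the stack $\Tan_g$ of Tango curves, of dimension $2g-2+\frac{2g-2}{p}$.

\subsection*{0.2}
In rank one, Hoshi \cite{Hos} subsequently showed that $\Tan_g\neq\emptyset$ whenever $p\mid g-1$, and Hippold \cite{Hip} proved smoothness and a dimension formula for the related strata of exact differentials. In higher rank, Wakabayashi \cite{Wak2} related dormant Miura opers to the Bethe ansatz equations modulo $p$. Karube and Wakabayashi \cite{KW} described them on elliptic curves and proved that their moduli stack is connected in that case. We know of no earlier result on the dimension or the singularities of $\mfN_{\mfg,g,r}$ for $\ell\geq2$ and $g\geq2$.

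\subsection*{0.3}
Our main result is part (ii) of the following theorem. The two bounds in part (i) coincide when $\ell=1$, where they are the formula recalled above.

\begin{intthm}[cf.\ Proposition \ref{bounds} and \S\,\ref{SMurphy}]\label{ThA}\leavevmode
\begin{itemize}
\item[(i)] The stack $\mfN_{\mfg,g,r}$ is a closed substack of the $\ell$-fold fiber product of $\Tan_{g,r}$ over $\mfM_{g,r}$. Every irreducible component $\mf C$ of $\mfN_{\mfg,g,r,\vec\varepsilon}$ satisfies
\[
3g-3+r-\sum_{\alpha>0}c_\alpha\ \leq\ \dim\mf C\ \leq\ 3g-3+r-\max_i c_{\alpha_i}.
\]
\item[(ii)] Suppose that $\ell\geq3$ and $p\geq11$, or that $\ell=2$ and $p\geq29$. Let $z$ be a closed point of a $k$-scheme $Z$ of finite type. Then there are integers $g,r,N$ and a $k$-point $\xi$ of $\mfN_{\mfg,g,r}$ such that
\[
\widehat{\mcO}_{\mfN_{\mfg,g,r},\,\xi}\cong\widehat{\mcO}_{Z,z}[[t_1,\dots,t_N]].
\]
\end{itemize}
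\end{intthm}

Part (ii) is Murphy's law in the sense of Vakil \cite{Vak}, over $k$. For $p\geq29$ it gives a complete dichotomy: the stacks are smooth if $\mfg=\mf{sl}_2$, and carry every singularity otherwise. The case $\mfg=\mf{sl}_2\times\mf{sl}_2$ says that curves with just two pre-Tango structures already have arbitrarily bad deformation spaces.

\subsection*{0.4}
For unpointed curves we obtain the following extension of \cite{Wak}, Theorem B. It holds in every genus, under $(*)$ alone.

\begin{intthm}[cf.\ \S\,\ref{SProofB}]\label{ThB}
Let $g\geq2$. The stack $\mfN_{\mfg,g,0}$ is nonempty if and only if $p\mid g-1$. Suppose that this is the case.
\begin{itemize}
\item[(i)] Its dimension is $2g-2+\frac{2g-2}{p}$, and the diagonal copy of $\Tan_g$ is a union of irreducible components.
\item[(ii)] If $\ell\geq2$, then it has an irreducible component of strictly smaller dimension which meets this copy of $\Tan_g$.
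\end{itemize}
In particular, each of the properties ``smooth'', ``normal'', ``Cohen--Macaulay'' and ``equidimensional'' holds for $\mfN_{\mfg,g,0}$ if and only if $\mfg=\mf{sl}_2$.
\end{intthm}

The nonemptiness assertion also follows from \cite{Hos}. Among the pairs $(\mfg,p)$ satisfying $(*)$ with $\mfg$ simple of rank $\geq2$, exactly twenty are not covered by Theorem \ref{ThA} (ii). Theorem \ref{ThB} shows that smoothness fails for these as well. We do not decide whether Murphy's law holds for them, or whether it holds with $r=0$.

\subsection*{0.5}
The proof of Murphy's law uses pre-Tango structures with horizontal forms
\[
\omega_i=u_i(x)\,dx/(x-s)^{d_i+2}.
\]
Here $x$ is a Belyi function on a curve $X$ and $u_i$ is a polynomial of degree at most $d_i$. The function $s$ and the coefficients of $u_i$ come from the Frobenius twist $\Xp$. When $s$ has large degree, the $\omega_i$ have so many common poles that every deformation keeps this shape. The first form then makes $X$ rigid, and the second records a morphism $\Xp\to\mbP^2$, whose deformation space can be prescribed.

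Section 1 contains preliminaries, and Section 2 proves Theorem \ref{ThA} (i) and Theorem \ref{ThB}. Section 3 constructs the two auxiliary morphisms. Section 4 computes the deformations, and Section 5 completes the proof.

\section{Preliminaries}

In this section we rewrite dormant generic Miura opers in terms of differential forms. The letter $R$ always denotes a local Artinian $k$-algebra with residue field $k$. A \emph{small extension} is a surjection $R\to R/(\epsilon)$ with $\epsilon\neq0$ and $\epsilon\,\mf m_R=0$.

\subsection{Pre-Tango structures}
Let $(X,\{\sigma_j\})$ be a pointed smooth curve over $R$, with relative Frobenius $F:X\to\Xp$. We identify the underlying spaces of $X$ and $\Xp$, so that $\Op:=\mcO_{\Xp}$ is the kernel of $d$ on $\mcO:=\mcO_X$. Let $\Kp\subset K$ be the stalks at the generic point. Germs at that point are called \emph{rational}. Put $\Omega:=\Omega_{X/R}(\sum\sigma_j)$ and $\mc T:=\Omega^\vee$, and define $\Omega^{(1)}$ on $\Xp$ in the same way. All connections are logarithmic.

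A local parameter $t$ at a marked point is always chosen to define the marked section. At any closed point, $1,t,\dots,t^{p-1}$ is a basis of $\mcO$ over $\Op$. Termwise integration and Cartier descent (\cite{Kat}, Theorem 5.1) give, respectively, the following facts.
\begin{itemize}
\item[(E)] A rational form $f\,dt$ is exact if and only if $\partial_t^{p-1}f=0$, that is, if and only if the Cartier operator $C$ kills it. An exact form in $t^a\mcO\,dt/t$ has a primitive in $t^a\mcO$. If $t^a\cdot(\text{unit})\cdot dt/t$ is exact, then $p\nmid a$ and it has a primitive $t^a\cdot(\text{unit})$.
\item[(H)] A connection on $\Omega$ with vanishing $p$-curvature has residues in $\Fp$. Near each closed point it has a horizontal form $t^a\cdot(\text{unit})\cdot dt/t$. At a marked point, $-a$ may be any lift of the residue. Elsewhere we may take $a=1$.
\end{itemize}
A \emph{pre-Tango structure} is a connection on $\Omega$ with vanishing $p$-curvature whose horizontal forms are exact (cf.\ \cite{Wak}, Definition 5.3.1). Both conditions can be checked at the generic point.

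\subsection{Miura opers as tuples of connections}
Generic Miura $\mfg$-opers correspond to Cartan connections (\cite{Wak}, Propositions 3.5.1 and 3.6.2). By means of the simple roots, they therefore correspond to tuples $(\nabla_1,\dots,\nabla_\ell)$ of connections on $\Omega$. The residue of $\nabla_i$ at $\sigma_j$ is $\alpha_i(\varepsilon_j)$.

Fix generators $e_i\in\mfg^{-\alpha_i}$, put $p_{-1}:=\sum e_i$, and let $(\check\varpi_i)$ be the basis of $\mf t$ dual to $(\alpha_i)$. If $\omega_i$ are local generators of $\Omega$ with $\nabla_i\omega_i=\theta_i\otimes\omega_i$, then the connection of the oper is
\begin{equation}\label{conn}
d+\sum_i\theta_i\,\check\varpi_i+\sum_i\omega_i\,e_i
\end{equation}
in the corresponding frame. The tuple is \emph{dormant} if \eqref{conn} has vanishing $p$-curvature.

\begin{lemma}\label{crit}\leavevmode
\begin{itemize}
\item[(i)] Each member of a dormant tuple is a pre-Tango structure.
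\item[(ii)] Suppose that, for some $f\in K$, each $\nabla_i$ has a horizontal rational generator $u_i(f)\,df$, where $u_i$ is a polynomial over $\Kp$ of degree $\leq d_i$. Suppose also that
\begin{equation}\label{weight}
\sum_i n_i(d_i+1)<p\quad\text{for every positive root }\sum_i n_i\alpha_i.
\end{equation}
Then the tuple is dormant.
\end{itemize}
\end{lemma}
\begin{proof}
The $p$-curvature of \eqref{conn} takes values in the negative Borel subalgebra $\mf b^-$, and its image in $\mf t$ consists of the $p$-curvatures of the $\nabla_i$. In both assertions these vanish, so we may choose horizontal generators $\omega_i=u_i\,df$. The value $\psi$ of the $p$-curvature on $\partial_f$ satisfies
\[
\mr{ad}(\psi)=\Big(\partial_f+\sum_iu_i\,\mr{ad}(e_i)\Big)^p.
\]
Let $\alpha=\sum n_i\alpha_i$. The component of $\psi$ in $\mfg^{-\alpha}$ is a linear combination of products containing $n_i$ factors $u_i$ for each $i$, differentiated $p-\sum n_i$ times in total. For $\alpha=\alpha_i$ it equals $\partial_f^{p-1}(u_i)e_i$, which proves (i). In the situation of (ii) it is a polynomial in $f$ of degree at most $\sum n_i(d_i+1)-p<0$, so it vanishes.
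\end{proof}

\section{The dimension of the moduli stack}

In this section we prove Theorem \ref{ThA} (i) and Theorem \ref{ThB}.

\subsection{Bounds for pointed curves}

\begin{prop}\label{bounds}
Theorem \ref{ThA} (i) holds.
\end{prop}
\begin{proof}
Dormancy is a closed condition, so the first assertion follows from Lemma \ref{crit} (i). Each projection $\mfN_{\mfg,g,r}\to\Tan_{g,r}$ is therefore finite, and the formula recalled in \S\,0.1 gives the upper bound.

For the lower bound, fix a $k$-point. Let $(\mc B,\nabla)$ be the flat bundle with fiber $\mf b^-$ defined by \eqref{conn} (cf.\ \cite{Wak}, \S\,6). Locally choose a generator $\partial$ of $\mc T$ with $\partial^p=\partial$. Then $\nabla_\partial^p=\nabla_\partial$, so $1-\nabla_\partial^{p-1}$ is a projector onto the sheaf $\mc B^\nabla$ of horizontal sections. Adding $\epsilon\theta$ to the connection changes its $p$-curvature by $\epsilon(\nabla_\partial^{p-1}-1)\theta(\partial)$. Thus the derivative of the $p$-curvature is a surjection
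\[
F_*(\Omega\otimes\mc B)\to\Omega^{(1)}\otimes\mc B^\nabla
\]
which kills $\nabla\mc B$.

As $p$ is very good, $\mr{ad}(p_{-1})$ maps each piece of the height grading of $\mf b^-$ onto the next lower piece (cf.\ \cite{Spr}, \S\,2). Hence $\Omega\otimes\mc B=\Omega\otimes\mf t+\nabla\mc B$, and we obtain an exact sequence
\[
0\to\mc J\to F_*\Omega\otimes\mf t\to\Omega^{(1)}\otimes\mc B^\nabla\to0 .
\]

Consider a small extension, a deformation of the pointed curve over $R$, and a dormant deformation of the tuple over $R/(\epsilon)$. The tuple lifts locally. The $p$-curvature of a lift is horizontal, so it lies in $\epsilon\,\Omega^{(1)}\otimes\mc B^\nabla$, and it can be removed by the surjectivity just proved. The dormant lifts thus form a $\mc J$-torsor. The complete local ring is therefore obtained from that of $\mfM_{g,r}$ by adjoining $h^0(\mc J)$ variables and imposing at most $h^1(\mc J)$ equations.

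It remains to compute $\chi(\mc J)$. The flat bundle $\mc B$ is filtered by $\ell$ trivial flat line bundles and one copy of $\mc T^{\otimes\mr{ht}(\alpha)}$ for each $\alpha>0$, with residues $-\alpha(\varepsilon_j)$. The horizontal sections of the latter form a line bundle on $\Xp$ of degree $c_\alpha-(g-1+r)$. Taking horizontal sections is exact, because of the projector above. Since $\chi(\Omega)=g-1+r$, we find $\chi(\mc J)=-\sum_{\alpha>0}c_\alpha$.
\end{proof}

\subsection{Cyclic covers of elliptic curves}\label{Scover}
We pull back the dormant Miura opers on elliptic curves studied in \cite{KW} (for $\mf{sl}_2$, see \cite{Wak}, Example 5.3.3). Tame covers were used to produce Tango structures in \cite{Wak2}. Call $a\in\mf t(\Fp)$ \emph{regular} if no root vanishes on it.

\begin{lemma}\label{ratios}
Suppose that $\ell\geq2$. For a suitable numbering of the simple roots, the ratios $\alpha_1(a)/\alpha_2(a)$ with $a$ regular generate $\Fp^\times$.
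\end{lemma}
\begin{proof}
It suffices to find more than $(p-1)/2$ ratios. For $\mr{PGL}_n$ with $3\leq n<p$, a regular element is given by $n$ distinct elements of $\Fp$. Every ratio other than $0$ and $-1$ then occurs, and $p\geq5$.

Suppose that $p>2h$. Let $\vartheta$ be the highest root of a simple factor, and choose $\alpha_1$ with $\alpha_1(\vartheta^\vee)>0$. The coroot $\vartheta^\vee$ is dominant, and $\alpha(\vartheta^\vee)\leq1$ for every positive root $\alpha\neq\vartheta$. So such a root contains $\alpha_1$ at most once. Define $a$ by $\alpha_1(a)=b$ and $\alpha_i(a)=1$ for $i>1$. Then $a$ is regular unless $b\in\{0,-1,\dots,2-h\}$ or $\vartheta(a)=0$. This leaves at least $p-h>p/2$ values of $b$.
\end{proof}

Let $g=pm+1$ with $m\geq1$. Let $\mf H$ be the stack of $\mu_{p+1}$-covers $\pi:X\to E$ of genus one curves with $2m$ ordered branch points, where the local monodromy is a fixed generator at the first $m$ points and its inverse at the others. This stack is proper and \'etale over $\mfM_{1,2m}$. The curves $X$ have genus $g$.

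Some $X$ in $\mf H$ is ordinary. Indeed, attach $m$ rational tails to an ordinary elliptic curve $E$, each tail carrying a pair of branch points. Cover $E$ by $p+1$ copies of itself, and cover each tail by $t\mapsto t^{p+1}$. The source of this tame admissible Galois cover is an ordinary nodal curve. Such covers can be smoothed (\cite{ACV}), and ordinarity is an open condition.

The ramification divisor of $\pi$ is divisible by $p$. Hence there is a connection $\nabla^0$ on $\Omega_X$, without poles, for which the pull-backs of invariant forms on $E$ are horizontal. Let $\mf I\to\mf H$ classify the invariant forms $\eta$ on $E$ such that $d+\eta$ has vanishing $p$-curvature. Locally $\mf I$ is given by $\lambda^p=A\lambda$, where $A$ is the Hasse invariant. So it is finite and flat over $\mf H$, and $\eta=0$ is its only point over a supersingular curve. We write $\eta$ also for $\pi^*\eta$, and put
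\[
\nabla^b:=\nabla^0-b\,\eta\qquad(b\in\Fp^\times).
\]

Consider a point of $\mf I$ with $\eta\neq0$. Then $\eta=d\phi/\phi$ for a rational function $\phi$. The form $d(\phi^b)$ is horizontal for $\nabla^b$, so $\nabla^b$ is a pre-Tango structure. Moreover, \emph{the tuple $(\nabla^{\alpha_i(a)})_i$ is dormant for every regular $a$}. To see this, let $\partial$ be the rational vector field dual to $\eta$, so that $\partial^p=\partial$. With $\omega_i=\eta$, the connection \eqref{conn} is $d+(p_{-1}-a)\eta$. Since $a$ is regular, $p_{-1}-a$ is conjugate to $-a$, and so it equals its own $p$-th power. The $p$-curvature therefore vanishes.

\subsection{Proof of Theorem \ref{ThB}}\label{SProofB}
If the stack is nonempty, then $\Omega_X$ is a Frobenius pull-back for some $X$, so $p\mid g-1$. The converse follows from \S\,\ref{Scover}, since $\sum\check\varpi_i$ is regular. Put $D:=2g-2+\frac{2g-2}{p}$. By Lemma \ref{crit} (ii) with all $d_i=0$, the diagonal is a section of each of the finite projections $\mfN_{\mfg,g,0}\to\Tan_g$. This proves (i).

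To prove (ii), choose a point $(X,\eta)$ of $\mf I$ with $X$ ordinary and $\eta\neq0$. Over the ordinary locus, the stack of connections on $\Omega$ with vanishing $p$-curvature is \'etale over $\mfM_g$ (\cite{Wak}, Proposition 1.8.1). So the formal neighborhood of $(X,\nabla^b)$ in $\Tan_g$ is a smooth closed formal subscheme $Y_b$, of dimension $D$, of the deformation space of $X$.

Let $\mf a_b\subset F_*\mc T$ be the $\Op$-module of vector fields preserving $\nabla^b$. Regluing by cocycles shows that the tangent space of $Y_b$ contains the image of $H^1(\mf a_b)\to H^1(\mc T)$. The generic fiber of $\mf a_b$ contains $\partial$ and $\phi^{-b}\partial$. As the powers of $\phi$ span $K$ over $\Kp$, the map $\bigoplus_b\mf a_b\to F_*\mc T$ has torsion cokernel, and is thus surjective on $H^1$. Since $D<3g-3$, the $Y_b$ are not all equal.

The set of regular elements is stable under scaling. By Lemma \ref{ratios}, there is therefore a regular $a$ with $Y_{\alpha_1(a)}\neq Y_{\alpha_2(a)}$. The formal neighborhood of $\xi:=(X,(\nabla^{\alpha_i(a)})_i)$ in $\mfN_{\mfg,g,0}$ embeds in $Y_{\alpha_1(a)}\cap Y_{\alpha_2(a)}$. Hence every irreducible component through $\xi$ has dimension $<D$.

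Finally, let $\mf I_0$ be the reduced irreducible component of $\mf I$ through $(X,\eta)$. The tuple $(\nabla^{\alpha_i(a)})_i$ is dormant on a dense open substack of $\mf I_0$, so it defines a morphism $\mf I_0\to\mfN_{\mfg,g,0}$. The image lies in an irreducible component through $\xi$. On the other hand, $\mf I_0$ surjects onto $\mfM_{1,2m}$, so it has a point at which $E$ is supersingular. There $\eta=0$, and the tuple is diagonal. \qed

\section{Two constructions on a fixed curve}

In this section we provide the morphisms from which our opers will be built.

\subsection{Morphisms to the projective plane}
Vakil \cite{Vak} proved Murphy's law for maps from varying curves to projective spaces. We need a version in which the curve does not move and the target is a plane.

\begin{prop}\label{hom}
Let $z$ be a closed point of a $k$-scheme $Z$ of finite type. There are a smooth connected projective curve $Y$ and a morphism $w:Y\to\mbP^2$ at which the complete local ring of $\mr{Hom}(Y,\mbP^2)$ is $\widehat{\mcO}_{Z,z}[[t_1,\dots,t_8]]$.
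\end{prop}
\begin{proof}
Using \'etale coordinates, we may suppose that $Z$ is a closed subscheme of a nonzero abelian variety $A$, with ideal $\mc I$, and that $z=0$. Let $L_1$ be ample, and let $L_0$ be a high power of $L_1$. Then there is a map $L_1^{\oplus n}\to L_0$ with image $\mc IL_0$, and all twists of $L_0$ by $\mr{Pic}^0(A)$ are globally generated.

Let $\mc P$ be the Poincar\'e bundle. The associated functor $\Phi:D^b(A)\to D^b(\widehat A)$ is an equivalence (\cite{Muk}, Theorem 2.2), and the $\Phi(L_i)$ are vector bundles. For $\beta\in A(R)$ lifting $0$, the sheaf $\Phi(\beta_*R)$ is the line bundle $\mc P_\beta$ on $\widehat A_R$, regarded as a sheaf on $\widehat A$. Thus
\[
\mr{Hom}(\Phi(L_i),\mc P_\beta)=\mr{Hom}_R(\beta^*L_i,R).
\]
Embed $\Phi(L_1)^{\oplus n}$ as a subbundle of a direct sum $\mc H$ of ample line bundles, and define a vector bundle by
\[
\mc E:=\mr{Coker}\big(\Phi(L_1)^{\oplus n}\to\Phi(L_0)\oplus\mc H\big).
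\]
We have $\mr{Hom}(\mc H,\mc P_\beta)=0$. A trivialization of $L_0$ near $0$ therefore gives
\begin{equation}\label{ann}
\mr{Hom}(\mc E,\mc P_\beta)=\mr{Ann}_R(\mc IR),
\end{equation}
functorially in $(R,\beta)$. For $R=k$, the generator $\mc E\to\mcO$ restricts on $\Phi(L_0)$ to evaluation at $0$, so it is surjective.

Let $T\to\widehat A$ be the bundle of lines in $\mc E^{\oplus3}$, and put $M:=\mcO_T(1)$. The three copies of the generator are sections of $M$ whose common zero locus has codimension $3$. A deformation of $M$ over $R$ is $M\otimes\mc P_\beta$ for a unique $\beta$. By \eqref{ann}, a lift of the three sections is a $3\times3$ matrix over $\mr{Ann}_R(\mc IR)$ which reduces to the identity. Such a matrix exists exactly when $\mc IR=0$. So the deformations of $M$ together with its sections are pro-represented by the completion of $Z\times\mr{PGL}_3$ at $(z,1)$.

This problem has tangent space $\mathbb H^1(\mc C)$ and obstruction space $\mathbb H^2(\mc C)$, where $\mc C=[\mcO\to M^{\oplus3}]$ sits in degrees $0$ and $1$. Cut $T$ down to a curve $Y$ by successive general hypersurfaces $S$ of large degree. At each step
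\[
\mathbb H^i(\mc C(-S))=0\qquad(i\leq2).
\]
In dimension $\geq3$ this follows from Serre duality and Serre vanishing. On the surface the three sections have no common zero, so $\mc C$ is quasi-isomorphic to a vector bundle placed in degree $1$, and the same argument applies. Restriction to $Y$ is therefore bijective on tangent spaces and injective on obstruction spaces. It identifies our problem with that of deforming the morphism $w:Y\to\mbP^2$ defined by the three sections.
\end{proof}

\subsection{Belyi maps with small ramification}
The idea of collecting branch points by an isogeny, used in the next proof, is due to Bogomolov and Tschinkel \cite{BT}.

\begin{lemma}\label{belyi}
Suppose that $p\geq5$. Every smooth connected projective curve $X$ over $k$ admits morphisms $x:X\to\mbP^1$ of arbitrarily large degree which are \'etale outside three points of $\mbP^1$ and whose ramification indices are at most $4$.
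\end{lemma}
\begin{proof}
Let $E$ be an elliptic curve with an automorphism $\iota$ of order $4$. By \cite{Ful}, Proposition 8.1, there is a separable map $x_0:X\to\mbP^1=E/\{\pm1\}$ with ramification indices $\leq2$. Every point of $E(k)$ is torsion. So there are arbitrarily large groups $\Gamma=E[n](k)$ containing all points above the branch points of $x_0$.

The isogeny $E\to E_1:=E/\Gamma$ is \'etale, and $\iota$ acts on $E_1$. Follow this isogeny by translation by a $2$-torsion point not fixed by $\iota$. The composite commutes with $-1$, and induces
\[
\lambda:E/\{\pm1\}\to E_1/\langle\iota\rangle\cong\mbP^1.
\]
The quotient map from $E_1$ has three branch points, of indices $2,4,4$. Thus $\lambda$ is branched only over these points, and its indices are bounded by these numbers. It sends the branch points of $x_0$ to the point of index $2$. Take $x:=\lambda\circ x_0$.
\end{proof}

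\section{Deformations of tuples of pre-Tango structures}\label{SDef}

In this section we construct a tuple of pre-Tango structures with a prescribed deformation ring. Only the rank $\ell$ of $\mfg$ plays a role.

\subsection{The construction}\label{Sconstr}
Take $Y$ and $w$ from Proposition \ref{hom}, and let $X$ be the curve with $\Xp=Y$. Regard $\mbP^2$ as the space of binary quadratic forms, and put $m:=\deg w^*\mcO(1)$. Choose $x:X\to\mbP^1$ as in Lemma \ref{belyi} with
\begin{equation}\label{degx}
\deg x>8m.
\end{equation}
Let $B\subset\mbP^1$ be the set of three points in that lemma, and let $u$ be a binary cubic over $k$ with roots $B$.

Replacing $w$ by a general $\mr{PGL}_3$-translate, we may assume the following for every closed point $c$.
\begin{itemize}
\item[(a)] The form $w_c$ has no double root in $B\cup\{x(c)\}$. If $x(c)\in B$, then $x(c)$ is not a root of $w_c$.
\end{itemize}
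Indeed, the first requirement excludes a set of translates of codimension $2$ for each $c$, and the second concerns only finitely many $c$.

Next take $s:\Xp\to\mbP^1$ of large degree. How large depends only on $x$ and $w$, and will be specified below. After a general $\mr{PGL}_2$-translation we may assume the following.
\begin{itemize}
\item[(b)] If $x(c)$ is a root of $uw_c$, then $s(c)\neq x(c)$. If $\zeta\in B$ is a root of $w_c$, then $s(c)\neq\zeta$.
\end{itemize}
The three divisors
\begin{equation}\label{divs}
\{u(x)=0\},\qquad\{w(x)=0\},\qquad\{x=s\}
\end{equation}
on $X$ are then disjoint. The last two are reduced by (a), because $d$ kills $s$ and the coefficients of $w$. We mark all points of these three divisors.

Define binary forms $u_i$, of degrees $d_i$, as follows.
\[
\begin{array}{lll}
\text{Case I }(\ell\geq3,\ p\geq11):&(u_i)=(u,w,1,\dots,1),&(d_i)=(3,2,0,\dots,0);\\[1mm]
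\text{Case II }(\ell=2,\ p\geq29):&(u_i)=(u^2,w),&(d_i)=(6,2).
\end{array}
\]
In an affine coordinate on $\mbP^1$, put
\begin{equation}\label{omega}
P:=x-s,\qquad\omega_i:=u_i(x)\,dx/P^{d_i+2}.
\end{equation}
Let $\nabla_i$ be the connection on $\Omega$ for which $\omega_i$ is horizontal. It is logarithmic, since the divisor of $\omega_i$ is supported on the marked points. A M\"obius transformation over $\Kp$, applied simultaneously to $x$, $s$ and $u_i$, multiplies $\omega_i$ by a unit of $\Kp$, and so does not change $\nabla_i$. With $f:=1/P$ we have
\begin{equation}\label{poly}
\omega_i=(\text{a polynomial in $f$ over $\Kp$ of degree}\leq d_i)\cdot df.
\end{equation}
In particular, $\nabla_i$ is a pre-Tango structure.

Let $X_R$ be a deformation of the pointed curve. A \emph{presentation} on $X_R$, or on an open subset of it, is a lift of the triple $(x,s,w)$ for which the divisors \eqref{divs} are sums of marked sections, with the same multiplicities as on $X$. The cubic $u$ is kept fixed. By \eqref{omega}, a presentation defines a tuple of pre-Tango structures lifting $(\nabla_i)$, and \eqref{poly} still holds.

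\begin{thm}\label{present}
Suppose that $\deg s$ is sufficiently large. Then every tuple of pre-Tango structures on $X_R$ lifting $(\nabla_i)$ is defined by a unique presentation. The universal deformation ring of the pointed curve together with its $\ell$ pre-Tango structures is a power series ring over $\widehat{\mcO}_{Z,z}$.
\end{thm}

The proof occupies the rest of this section.

\subsection{Linearization}
Let $\mc A$ be the sheaf of presentations on the trivial deformation over $k[\epsilon]$. If a section of $\mc A$ changes $\omega_i$ to $\omega_i+\epsilon\dot\omega_i$, then it changes $\nabla_i$ by $-\epsilon\,d(\dot\omega_i/\omega_i)$. Denoting the Lie derivative by $L_v$, we define
\[
\delta:\mc A\to\Omega_X^{\oplus\ell},\quad\delta_i:=d(\dot\omega_i/\omega_i),
\]
\[
\kappa:\mc T^{\oplus\ell}\to\Omega_X^{\oplus\ell},\quad\kappa((v_i)_i):=\big(d(L_{v_i}\omega_i/\omega_i)\big)_i .
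\]
Both maps are $\Op$-linear. Let $\mc K$ be the image of $\kappa$.

\begin{lemma}\label{diff}
Let $R\to R/(\epsilon)$ be a small extension. Two tuples of pre-Tango structures on an open subset of $X_R$, which lift $(\nabla_i)$ and agree modulo $\epsilon$, differ by a section of $\epsilon\mc K$. In particular, $\delta(\mc A)\subset\mc K$.
\end{lemma}
\begin{proof}
By (H), the $i$-th members have the same residues. Locally they have horizontal forms $\omega=t^a\cdot(\text{unit})\cdot dt/t$ and $(1+\epsilon\varphi)\omega$, with $\varphi\in\mcO_X$. They differ by $-\epsilon\,d\varphi$. On $X$ the form $\varphi\omega$ is exact, so by (E) it has a primitive $\omega(v)$ with $v\in\mc T$. Then $\varphi=L_v\omega/\omega$.
\end{proof}

We now fix local notation. Given a closed point $c$, choose an affine coordinate on $\mbP^1$ in which $x(c)$, $s(c)$ and the points of $B$ are finite. From here on $\mcO$ and $\Op$ denote the stalks at $c$. Normalize $u$ to be a monic cubic, and $w$ to be a polynomial over $\Op$ with nonzero reduction.

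For $n<p$, let $V_n$ and $\Lambda_n$ be the modules of polynomials of degree $\leq n$ over $\Kp$ and over $\Op$, respectively. Evaluation at $x$ embeds them in $K$. A prime denotes $d/dx$. Since $x$ is tame, $\mc T_c=uwP\,\mcO\,\partial_x$. We write vector fields as
\[
v=Py\,\partial_x,\qquad\text{so that}\qquad v\in\mc T_c\iff y\in uw\,\mcO,
\]
and we regard the generic fiber of $\kappa$ as a map on tuples $(y_i)\in K^\ell$.

Put $\Delta_iG:=PG'-(d_i+1)G$. This operator maps $V_{d_i+1}$ onto $V_{d_i}$, and it maps $\Lambda_{d_i+1}$ into $\Lambda_{d_i}$. Let $W\subset K^\ell$ be the $\Kp$-subspace of tuples of the form
\begin{equation}\label{decomp}
y_i=y+G_i/u_i\qquad(y\in K,\ G_i\in V_{d_i+1}).
\end{equation}
For such a tuple,
\begin{equation}\label{star}
L_{Py_i\partial_x}\omega_i=d\Big(\frac{y_iu_i}{P^{d_i+1}}\Big)=L_{Py\partial_x}\omega_i+\frac{\Delta_iG_i}{P^{d_i+2}}\,dx .
\end{equation}

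By a \emph{variation} we mean an element $(\dot x,\dot s,(\dot u_i))$ of $K\times\Kp\times\prod V_{d_i}$, viewed as a first order change of the data in \eqref{omega}. The right side of \eqref{star} is the change of $\omega_i$ under the variation
\begin{equation}\label{var}
\dot x=Py,\qquad\dot s=0,\qquad\dot u_i=\Delta_iG_i .
\end{equation}
Any variation can be brought to this form by an infinitesimal translation. Hence $\delta(\mc A)\subset\kappa(W)$. Moreover, if $\kappa((y_i))=0$, then $d(y_iu_i/P^{d_i+1})\in\Kp\omega_i$, and integration gives
\begin{equation}\label{kerk}
y_iu_i\in V_{d_i+1}\quad\text{for all }i.
\end{equation}
In particular, $\mr{Ker}(\kappa)\subset W$.

\begin{lemma}\label{trivial}
A variation which changes none of the $\nabla_i$ is the sum of an infinitesimal M\"obius transformation over $\Kp$ and of rescalings of the $u_i$. Consequently, $\delta$ is injective.
\end{lemma}
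\begin{proof}
We may assume that the variation is \eqref{var}. By \eqref{kerk}, $yu_i\in V_{d_i+1}$. The equality $u_2\cdot(yu_1)=u_1\cdot(yu_2)$ is an identity of polynomials, since $d_1+d_2+1<p$. By (a), $u_1$ and $u_2$ are coprime over $\Kp$. It follows that $y\in V_1$. Thus $\dot x=Py$ is an infinitesimal M\"obius transformation fixing $s$. After subtracting it we have $\dot x=\dot s=0$, and then $\dot u_i\in\Kp u_i$.

For a section of $\mr{Ker}(\delta)$, the M\"obius transformation fixes the three roots of $u$. It is therefore trivial, and so is the section.
\end{proof}

\begin{lemma}\label{integral}
Suppose that $0\leq j\leq n<p$ and $4(n-j)<p$. Then $V_n\cap u^j\mcO\subset\Lambda_n$. If moreover $x(c)=\zeta\in B$, $j\geq2$ and $H\in V_n\cap u^j\mcO$, then $H(\zeta)$ and $H'(\zeta)$ vanish at $c$.
\end{lemma}
\begin{proof}
Write $H=\sum a_i(x-x(c))^i$ with $a_i\in\Kp$. Let $e\leq4$ be the ramification index of $x$ at $c$, and let $\nu$ be the normalized valuation of $\Kp$. The nonzero terms have orders $p\,\nu(a_i)+ei$. These are distinct modulo $p$, so each is at least the order of $H$. If $x(c)\notin B$, then $e=1$ and $p\,\nu(a_i)\geq-i>-p$. If $x(c)\in B$, then $p\,\nu(a_i)\geq e(j-i)>-p$. Both assertions follow.
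\end{proof}

\subsection{A vanishing theorem}

\begin{prop}\label{vanish}
If $\deg s$ is sufficiently large, then $H^0(\mc K/\delta\mc A)=0$.
\end{prop}
\begin{proof}
Let $q$ be a global section. At a closed point $c$, it is the class of $\kappa((y_i))$ for some $y_i\in uw\,\mcO$.

\medskip
\emph{Step 1: the tuple $(y_i)$ lies in $W$.}
In homogeneous terms, $P$ is a section of $x^*\mcO(1)\otimes F^*s^*\mcO(1)$. The substitution $v=Py\,\partial_x$ is an isomorphism
\[
\mc T\cong\mc L\otimes F^*s^*\mcO(-1),\qquad\mc L:=x^*\mcO(1)\big(-\mr{div}(u(x)w(x))\big).
\]
Reading $G_i/u_i$ as a quotient of binary forms, we may regard $W$ as a subspace of the generic fiber of $F_*\mc L^{\oplus\ell}$. This subspace depends neither on the coordinate nor on $s$. The image $\mc G$ of $F_*\mc L^{\oplus\ell}$ in $K^\ell/W$ is thus a vector bundle on $\Xp$ independent of $s$.

Since $\mr{Ker}(\kappa)\subset W$ and $\delta(\mc A)\subset\kappa(W)$, reduction modulo $W$ defines a map
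\[
\mc K/\delta\mc A\to\mc G\otimes s^*\mcO(-1).
\]
We take $\deg s$ larger than the degree of every line subbundle of $\mc G$. The target then has no nonzero global section, and $(y_i)\in W$.

\medskip
\emph{Step 2: in \eqref{decomp} we can take $G_i\in\Lambda_{d_i+1}$, with $u\mid\Delta_1G_1$ in Case II.}
In Case I we have $u_3=1$, so we may take $y=y_3$. Then $G_i=u_i(y_i-y_3)$, whence
\[
G_1\in V_4\cap u^2\mcO,\qquad G_2\in V_3\cap u\mcO,\qquad G_i\in V_1\cap u\mcO\quad(i\geq3).
\]
Lemma \ref{integral} applies because $p>8$.

Now consider Case II. For $\zeta\in B$ put
\[
\rho_\zeta:=\dot u_1(\zeta)=(\zeta-s)G_1'(\zeta)-7G_1(\zeta)\in\Kp,
\]
where $\dot u_1=\Delta_1G_1$ as in \eqref{var}. M\"obius transformations and rescalings change $u_1=u^2$ by a multiple of $u$, and sections of $\mc A$ do not change it. By Lemma \ref{trivial}, the rational function $\rho_\zeta$ therefore depends only on $q$, up to a nonzero constant coming from the choice of coordinate. In particular, its divisor can be estimated at every point $c$.

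Put
\[
H:=wG_1-u^2G_2=u^2w\,(y_1-y_2)\in V_9\cap u^3\mcO.
\]
Since $p>24$, Lemma \ref{integral} gives $H\in\Lambda_9$. We have
\begin{equation}\label{jets}
H(\zeta)=w(\zeta)G_1(\zeta),\qquad H'(\zeta)=w'(\zeta)G_1(\zeta)+w(\zeta)G_1'(\zeta),
\end{equation}
and hence
\[
w(\zeta)^2\rho_\zeta=(\zeta-s)\big(H'(\zeta)w(\zeta)-H(\zeta)w'(\zeta)\big)-7H(\zeta)w(\zeta).
\]
The right side is regular at $c$. By Lemma \ref{integral}, it vanishes at $c$ if $x(c)=\zeta$. So $w(\zeta)^2\rho_\zeta$ is a global section of $w^*\mcO(2)$ with at least $(\deg x)/4$ zeros. By \eqref{degx} this section is zero. As $w(\zeta)\neq0$ by (a), we get $\rho_\zeta=0$ for all $\zeta\in B$. That is, $u\mid\Delta_1G_1$.

We claim that $G_1(\zeta)$ and $G_1'(\zeta)$ lie in $\Op$. If $w(\zeta)$ is a unit at $c$, this follows from \eqref{jets}. Otherwise $w'(\zeta)$ and $\zeta-s$ are units, by (a) and (b). The equality $\rho_\zeta=0$ then gives
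\[
G_1'(\zeta)=\frac{7\,G_1(\zeta)}{\zeta-s},\qquad H'(\zeta)=\Big(w'(\zeta)+\frac{7\,w(\zeta)}{\zeta-s}\Big)G_1(\zeta).
\]
The factor in parentheses is a unit, and the claim follows.

Changing $y$ by an element of $V_1$, we may assume that $\deg G_1\leq5$. Hermite interpolation at the three points of $B$ shows that $G_1\in\Lambda_5$. Finally, $u^2G_2=wG_1-H$ and $u$ is monic, so $G_2\in\Lambda_3$.

\medskip
\emph{Step 3: the germ of $q$ at $c$ is zero.}
Since $u\partial_x$ is a regular vector field and $y_i\in u\mcO$, we have $y_i'\in\mcO$. One of $u_1,u_2$ is a unit of $\mcO$. Using that index in \eqref{decomp}, we find $y,y'\in\mcO$.

Consider the variation \eqref{var}. It changes $P$ by $\epsilon Py\in\epsilon P\mcO$. It changes the function $u_i(x)$ by $\epsilon$ times
\[
Pyu_i'+\Delta_iG_i=Py_iu_i'+u_i\,\Delta_i(y_i-y),
\]
which lies in $u_i\mcO$ because $y_i\in uw\,\mcO$. By Step 2, $\dot u_1$ and $\dot u_2$ are induced by changes $\dot u\in\Lambda_3$ of $u$ and $\dot w\in\Lambda_2$ of $w$; in Case II, $\dot u$ is defined by $2u\dot u=\dot u_1$. The remaining $\dot u_i$ are rescalings and do not affect the connections.

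We have thus found a regular first order change of $(x,s,w,u)$ which preserves the three divisors \eqref{divs} and changes the connections by $-\epsilon\kappa((y_i))$. Apply to it the element of $\mr{PGL}_2(\Op[\epsilon])$, trivial modulo $\epsilon$, which carries the roots of $u+\epsilon\dot u$ back to $B$. This alters neither the divisors nor the connections. The result is an element of $\mc A_c$ whose image under $\delta$ is $\kappa((y_i))$.
\end{proof}

\subsection{Proof of Theorem \ref{present}}
We argue by induction on the length of $R$. Let $R\to R/(\epsilon)$ be a small extension, and suppose that the given tuple is defined modulo $\epsilon$ by a unique presentation.

That presentation lifts locally. Indeed, lift $s$ and $w$ arbitrarily. At most one of the divisors \eqref{divs} passes through a given point. In the first and third cases, lift $x$ in the form $\zeta+t^e\cdot(\text{unit})$ or $s+t\cdot(\text{unit})$. In the second case, lift $x$ arbitrarily and add an element of $\epsilon k$ so that $w(x)$ vanishes on the marked section. This is possible because $w'(x)$ is a unit there.

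The local lifts form an $\mc A$-torsor. By Lemma \ref{diff}, comparing their tuples with the given one yields a global section of $\mc K/\delta\mc A$. This section vanishes by Proposition \ref{vanish}. So the given tuple is defined locally by lifts of the presentation. These lifts are unique by Lemma \ref{trivial}, and hence they glue. This proves the first assertion.

It remains to classify deformations of the pointed curve together with a presentation. For such a deformation, $x$ is a tame cover of $\mbP^1_R$ branched along the constant divisor $B$. Since $x^*\mc T_{\mbP^1}(-B)=\mc T_X(-x^{-1}(B)_{\mr{red}})$, this cover is uniquely isomorphic to the constant one. The lifts of $s$ and $w$ to the constant curve are then arbitrary, and they determine the remaining marked sections. The deformation ring is therefore the complete local ring of
\[
\mr{Hom}(Y,\mbP^1)\times\mr{Hom}(Y,\mbP^2)
\]
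at $(s,w)$. The first factor is smooth at $s$ once $\deg s$ is at least the genus of $Y$. Proposition \ref{hom} completes the proof. \qed

\section{Murphy's law for dormant Miura opers}\label{SMurphy}

In this section we deduce Theorem \ref{ThA} (ii), treating the two alternatives of $(*)$ in turn.

\subsection{The case $p>2h$}\label{Slarge}
We claim that the simple roots can be numbered so that the degrees $d_i$ of \S\,\ref{Sconstr} satisfy \eqref{weight}. It is enough to check the highest root of each simple factor. In Case II the sum in \eqref{weight} is at most $3\cdot7+2\cdot3=27<p$.

In Case I with $\mfg$ simple, the sum is $h-1+3n_1+2n_2$. We may choose $(n_1,n_2)$ as follows.
\[
\begin{array}{c|c|c|c}
\text{type}&(n_1,n_2)&\text{sum}&h\\\hline
A_\ell,\ D_\ell,\ E_6&(1,1)&h+4&\geq4\\
B_\ell,\ C_\ell,\ E_7&(1,2)&h+6&\geq6\\
F_4,\ E_8&(2,2)&h+9&\geq12
\end{array}
\]
In each row the sum is at most $2h<p$. If $\mfg$ is not simple, take $\alpha_1$ and $\alpha_2$ in different factors, each with the least possible coefficient $n$ in the highest root. Either $n=1$, or $n=2$ and $h\geq6$. The sum is at most $h-1+3n\leq2h$. This proves the claim.

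By \eqref{poly} and Lemma \ref{crit} (ii), the tuple defined by any presentation is dormant. In particular, $(X,(\nabla_i))$ is a point $\xi$ of some $\mfN_{\mfg,g,r}$. Conversely, by Lemma \ref{crit} (i) and Theorem \ref{present}, every dormant deformation of $\xi$ is defined by a unique presentation. The complete local ring at $\xi$ is therefore the ring computed in Theorem \ref{present}, as required.

\subsection{The case $\mr{PGL}_n$ with $n<p$}
Under the hypotheses of Theorem \ref{ThA} (ii), the cases $n=3$ and $n=4$ are covered by \S\,\ref{Slarge}. The remaining cases follow by induction from the next proposition.

\begin{prop}
Suppose that $2\leq n\leq p-2$, and let $\xi$ be a $k$-point of $\mfN_{\mf{sl}_n,g,r}$. For some $r^+\geq r$, there is a $k$-point $\xi^+$ of $\mfN_{\mf{sl}_{n+1},g,r^+}$ whose complete local ring is a power series ring over that of $\xi$.
\end{prop}
\begin{proof}
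Consider connections $\nabla_1,\dots,\nabla_{n-1}$ over $R$ with vanishing $p$-curvature, and horizontal rational generators $\omega_i$. Put
\[
S_1:=\Kp,\qquad S_{i+1}:=\{\phi\in K\mid d\phi\in S_i\,\omega_i\}.
\]
The horizontal sections of \eqref{conn} in the standard representation are the solutions of $d\phi_1=0$ and $d\phi_{i+1}=-\phi_i\omega_i$. By Cartier descent, the tuple is dormant if and only if $S_i\omega_i$ consists of exact forms for every $i<n$. Thus a further connection $\nabla_n$ with vanishing $p$-curvature extends a dormant tuple to a dormant tuple for $\mf{sl}_{n+1}$ exactly when $C(S_n\omega_n)=0$.

Take a deformation of $\xi$ over $R$. By (H), (E) and induction, near each closed point $S_n$ has a basis $\{t^b\cdot(\text{unit})\}_{b\in J}$, where $J\subset\{0,\dots,p-1\}$ has $n$ elements. At an unmarked point, $J=\{0,\dots,n-1\}$. Hence $S_n\cap F_*\mcO_X$ is a subbundle of rank $n$, compatible with base change. Let $\mc V_R\subset F_*\Omega_{X/R}$ be its annihilator under the perfect pairing $(\phi,\omega)\mapsto C(\phi\omega)$. This is a subbundle of rank $p-n\geq2$.

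In the fiber of $\mc V_k$ at a closed point, the orders of vanishing are the numbers $p-1-b$ with $b\notin J$. At an unmarked point they include $0$ and $1$. Let $\nu_j$ be the least of them at $\sigma_j$. There $J$ contains $p-1,\dots,p-\nu_j$. Pairing successively with these basis elements shows that every section of $\mc V_R$ vanishes along $\nu_j\sigma_j$.

Choose a line bundle $L$ on $\Xp$ so negative that $L^{-1}\otimes\mc V_k$ is globally generated and has no $H^1$. Choose a general map $L\to\mc V_k$, and consider the induced map
\[
F^*L\to\Omega_X\Big(-\sum\nu_j\sigma_j\Big).
\]
It does not vanish at the marked points. Its zeros are simple, since a double zero at a given unmarked point imposes two conditions. In particular, $L$ is a subbundle of $\mc V_k$. Mark these zeros, and let $\nabla_n$ be the connection for which the sections of $L$ are horizontal. This defines $\xi^+$.

At the new marked points, $\nabla_1,\dots,\nabla_{n-1}$ have residue $-1$, which means that they are regular as connections on $\Omega_{X/R}$. This persists under deformation, so a deformation of $\xi^+$ induces one of $\xi$. Over a given deformation of $\xi$, the deformations of $\xi^+$ correspond to the line subbundles $L_R\subset\mc V_R$ lifting $L$. Indeed, $L_R$ determines the new marked sections and $\nabla_n$ as above. Conversely, by (H), $L_R$ is recovered as the sheaf of $\nabla_n$-horizontal sections of $\Omega_{X/R}$.

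The obstructions to lifting such a subbundle lie in $H^1(L^{-1}\otimes\mc V_k/L)=0$. The morphism of deformation functors is therefore formally smooth. This proves the proposition, and with it Theorem \ref{ThA}.
\end{proof}

\begin{thebibliography}{Wak2}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti, A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[BT]{BT} F. Bogomolov, Yu. Tschinkel, \emph{Unramified correspondences}, Contemp. Math. \textbf{300} (2002), 17--25.

\bibitem[Ful]{Ful} W. Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. \textbf{90} (1969), 542--575.

\bibitem[Hip]{Hip} M. Hippold, \emph{The moduli space of twisted exact differential forms on curves in positive characteristic}, arXiv:2606.19241.

\bibitem[Hos]{Hos} Y. Hoshi, \emph{A note on the existence of Tango curves}, Kodai Math. J. \textbf{44} (2021), 77--80.

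\bibitem[KW]{KW} N. Karube, Y. Wakabayashi, \emph{The moduli space of dormant opers on elliptic curves}, arXiv:2504.00418.

\bibitem[Kat]{Kat} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[Muk]{Muk} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[Spr]{Spr} T. A. Springer, \emph{Some arithmetical results on semi-simple Lie algebras}, Publ. Math. IH\'ES \textbf{30} (1966), 115--141.

\bibitem[Vak]{Vak} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem[Wak]{Wak} Y. Wakabayashi, \emph{Moduli of Tango structures and dormant Miura opers}, arXiv:1709.04241.

\bibitem[Wak2]{Wak2} Y. Wakabayashi, \emph{Gaudin model modulo $p$, Tango structures, and dormant Miura opers}, arXiv:1905.03364.

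\end{thebibliography}

\end{document}
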